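\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,float,algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nnz}{nnz}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fro}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bC{\mathbf C}\def\bD{\mathbf D}
\def\bE{\mathbf E}\def\bF{\mathbf F}\def\bG{\mathbf G}\def\bH{\mathbf H}
\def\bI{\mathbf I}\def\bL{\mathbf L}\def\bM{\mathbf M}\def\bN{\mathbf N}
\def\bP{\mathbf P}\def\bQ{\mathbf Q}\def\bR{\mathbf R}\def\bT{\mathbf T}
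\def\bU{\mathbf U}\def\bV{\mathbf V}\def\bW{\mathbf W}\def\bX{\mathbf X}
\def\bY{\mathbf Y}\def\bZ{\mathbf Z}\def\bx{\mathbf x}\def\bq{\mathbf q}\def\bu{\mathbf u}
\def\bSig{\mathbf\Sigma}\def\bPi{\mathbf\Pi}\def\bDel{\mathbf\Delta}
\def\hH{\widehat{\mathbf H}}

\title{Residual Sampling and Query-Optimal Low-Rank Approximation\\ for Positive-Semidefinite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $(1+\epsilon)$-optimal rank-$k$ approximation to an $n\times n$ positive-semidefinite (psd) matrix, in the Frobenius norm, can be computed from $O(nk/\epsilon)$ entries. This matches the lower bound of Musco and Woodruff up to an absolute constant. We also show that the optimal error can be estimated to a factor $1\pm\epsilon$ from $O(nk/\epsilon+n/\epsilon^2)$ entries. The best previous bound grew as $n^{3/2}$, and a bound linear in $n$ had been open since 2017.

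Both results use an extension of the length-squared sampler of Bhattacharjee, Epperly, Musco, and Tian. After $O(nk)$ queries of preprocessing, we can sample exactly from the length-squared distribution of the \emph{residual} of any rank-$k$ approximation, at $O(n)$ expected queries per sample. The residual may be indefinite and arbitrarily small. As applications, we run $k$ steps of randomly pivoted QR or LU with $O(nk)$ queries, and we give sublinear algorithms for volume sampling and for estimating the statistical dimension.
\end{abstract}

\section{Introduction}

A kernel matrix on $n$ data points is usually available only through a routine that evaluates one entry at a time. The basic way to compute with such a matrix $\bA$ is to replace it by a low-rank approximation, and the basic question is how many entries this requires. Write $\bA_k$ for a best rank-$k$ approximation and $\tau_k=\fro{\bA-\bA_k}$ for its error. We seek a matrix $\bB$ of rank at most $k$ with
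\begin{equation}\label{eq:goal}
\fro{\bA-\bB}^2\le(1+\epsilon)\,\tau_k^2 .
\end{equation}

Musco and Woodruff \cite{MW17} discovered that \eqref{eq:goal} is achievable in sublinear time for every psd matrix, and they proved that $\Omega(nk/\epsilon)$ queries are necessary. Bakshi, Chepurko, and Woodruff \cite{BCW20} came within polylogarithmic factors of this bound. Neither algorithm can report how large its error is. Both papers ask whether $\tau_k$ can be estimated in $o(n^{3/2})$ time.

Recently, Bhattacharjee, Epperly, Musco, and Tian \cite{BEMT26} showed that $O(n)$ queries suffice to sample a column of a psd matrix in proportion to its squared length, and that $O(n/\epsilon^2)$ suffice to estimate $\fro{\bA}$. From this they obtain a low-rank approximation with \emph{additive} error $\epsilon\fro{\bA}^2$ from $O(nk/\epsilon^2)$ queries. They ask whether length-squared sampling can lead to an $O(nk/\epsilon)$ algorithm. Relative error calls for samples from a residual $\bA-\bB$. Their sampler does not apply there, since the diagonal of a residual need not control its other entries.

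\subsection{Our Results}

Our main result determines the query complexity of \eqref{eq:goal}.

\begin{theorem}[Query-optimal low-rank approximation]\label{thm:lra}
Let $\bA\in\R^{n\times n}$ be psd, let $k\in[n]$, and let $\epsilon\in(0,1)$. Algorithm~\ref{alg:lra} returns, in factored form, a psd matrix $\bB$ of rank at most $k$ that satisfies \eqref{eq:goal} with probability at least $0.9$. It uses $O(nk/\epsilon)$ entry queries and $O(n(k/\epsilon)^3)$ arithmetic operations in expectation.
\end{theorem}

This is the query bound asked for in \cite{BEMT26}, with relative error in place of additive error. The algorithm first finds a subspace of dimension $O(k/\epsilon)$ that contains a good approximation. It then halves the dimension repeatedly, in the manner of an elimination tournament. The first stage is built on the following primitive.

\begin{theorem}[Residual sampling]\label{thm:sampling}
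Let $\bA\in\R^{n\times n}$ be psd and let $k\in[n]$. After preprocessing with $O(nk)$ expected queries, any adaptively chosen sequence of $m$ requests of the following kinds can be answered exactly with $O(mn)$ expected queries.
\begin{enumerate}
\item[(a)] Given $\bB\ne\bA$ of rank at most $k$, return $(i,j)$ with probability $(\bA-\bB)_{ij}^2/\fro{\bA-\bB}^2$.
\item[(b)] Given an orthogonal projector $\bP$ of rank at most $k$ with $\bP\bA\neq\bA$, return $j$ with probability $\norm{(\bI-\bP)\bA_{*,j}}^2/\fro{(\bI-\bP)\bA}^2$.
\end{enumerate}
\end{theorem}

Part (b) is not a special case of part (a), because we cannot afford to compute $\bP\bA$.

\smallskip\noindent\textbf{Error Estimation.}
The same tools answer the question of \cite{MW17,BCW20}.

\begin{theorem}[Error estimation]\label{thm:error}
Let $\bA\in\R^{n\times n}$ be psd, let $k\in[n]$, and let $\epsilon\in(0,1)$. With probability at least $0.8$, and in expected time $n\cdot\mathrm{poly}(k/\epsilon)$, one can estimate to a factor $1\pm\epsilon$
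\begin{enumerate}
\item[(a)] the error $\fro{\bA-\bB}^2$ of any given $\bB$ of rank at most $k$, using $O(nk+n/\epsilon^2)$ queries;
\item[(b)] the optimal error $\tau_k^2$, using $O(nk/\epsilon+n/\epsilon^2)$ expected queries.
\end{enumerate}
\end{theorem}

\noindent\textbf{Optimality.}
Theorem~\ref{thm:lra} matches the lower bound of \cite{MW17}, which applies in the nontrivial range $nk/\epsilon=o(n^2)$. The cost per sample in Theorem~\ref{thm:sampling} is optimal for $m\le n$ even when $\bB=\mathbf 0$ \cite[Thm.~5]{BEMT26}. Theorem~\ref{thm:lower} gives a lower bound for estimating $\tau_k$ that matches Theorem~\ref{thm:error}(b) when $\epsilon$ is constant or $\epsilon\le1/k$. A gap remains between these two ranges. All optimality claims concern queries: our arithmetic cost has a worse dependence on $k/\epsilon$ than the $\widetilde O(n(k/\epsilon)^{\omega-1})$ of \cite{BCW20}.

\begin{table}[ht]
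\centering\small
\begin{tabular}{llll}
\toprule
Result & Guarantee & Computing $\bB$ & Estimating $\tau_k$\\
\midrule
\cite{MW17} & relative & $\widetilde O(nk/\epsilon^{2.5})$ & $n^{3/2}\,\mathrm{poly}(k/\epsilon)$\\
\cite{BCW20} & relative & $\widetilde O(nk/\epsilon)$ & ---\\
\cite{BEMT26} & additive & $O(nk/\epsilon^2)$ & $O(n/\epsilon^2)$, for $k=0$ only\\
This work & relative & $O(nk/\epsilon)$ & $O(nk/\epsilon+n/\epsilon^2)$\\
\midrule
Lower bound & relative & $\Omega(nk/\epsilon)$ & $\Omega(nk+n/\epsilon^2)$\\
\bottomrule
\end{tabular}
\caption{Query bounds for psd matrices, in the range where they are $o(n^2)$.}
\end{table}

\subsection{Applications}

\begin{itemize}
\item \textbf{Randomly pivoted factorizations.} We simulate $k$ steps of randomly pivoted QR or LU exactly with $O(nk)$ expected queries. This is a constant multiple of the cost of reading the pivot columns.
\item \textbf{Volume sampling.} We sample $k$ columns of $\bA$ in proportion to their squared volume, up to total variation distance $\delta$, with $O(nk\log(2k/\delta))$ expected queries.
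\item \textbf{Statistical dimension.} We estimate $s_\lambda=\tr(\bA^2(\bA^2+\lambda\bI)^{-1})$ to a factor $1\pm\epsilon$ with $\widetilde O(n(1+s_\lambda)/\epsilon^3)$ queries. Beating $n^{3/2}$ for this task was also left open in \cite{MW17}.
\end{itemize}

\subsection{Related Work}

Length-squared sampling for low-rank approximation originates in \cite{FKV04}. Its adaptive and volume-based versions \cite{DRVW06,DV06,GS12} give relative error, but their standard implementations read the whole matrix. Sublinear methods such as recursive Nystr\"om sampling \cite{MM17} and randomly pivoted Cholesky \cite{CETW25,Epp26} in effect select columns of $\bA^{1/2}$. They compete with the best trace-norm error, which does not imply \eqref{eq:goal}.

We borrow several ideas. Our rejection step is that of \cite{BEMT26} with a different proposal distribution. Reading a submatrix of side about $\sqrt{nk}$ and extending it by regression is due to \cite{MW17}, and passing through a subspace of dimension $O(k/\epsilon)$ is the strategy of \cite{BCW20}. Those papers use spectral approximations obtained by matrix concentration, which costs logarithmic factors. Our preprocessing combines the barrier method \cite{BSS12,CNW16}, in the randomized one-sided form of \cite{DC23}, with a merge tree as in \cite{CLV17}. From learning theory we take geometric resampling \cite{NB13}, the removal of a logarithm by median elimination \cite{EMM02}, and leave-one-out stability \cite{BE02}.

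\subsection{Notation and Access Model}

We write $\bM_{*,j}$ for a column of $\bM$, $\bM_q$ for its rank-$q$ truncated SVD, and $\norm{\bM}$ and $\norm{\bM}_*$ for its spectral and nuclear norms. The trace inner product is $\ip{\cdot,\cdot}$, and $x_+=\max\{x,0\}$. The eigenvalues $\lambda_i(\cdot)$ of a symmetric matrix are in decreasing order. We often use Weyl's inequality $\lambda_{a+b-1}(\bX+\bY)\le\lambda_a(\bX)+\lambda_b(\bY)$, and interlacing: $\lambda_i(\bQ^\top\bX\bQ)\le\lambda_i(\bX)$ when $\bQ$ has orthonormal columns. The symbols $O(\cdot)$ and $\lesssim$ hide absolute constants only, while $\widetilde O(\cdot)$ also hides logarithms.

A query returns one entry of $\bA$. Low-rank matrices are stored in factored form. Arithmetic is exact, and we charge $O(ab^2)$ operations for the SVD of an $a\times b$ matrix with $a\ge b$. Stopping an algorithm at ten times its expected cost gives a worst-case bound and loses at most $0.1$ in success probability.

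\section{Fast Residual Sampling}\label{sec:sampling}

Fix an integer $r\in[n]$. We start from two lemmas assembled from known techniques. They are proved in Appendix~\ref{app}.

\begin{lemma}[Nystr\"om approximation]\label{lem:nys}
With $O(nr)$ queries and $O(nr^3)$ operations, one can compute a random matrix $\bL$ of rank at most $8r$ and a number $\Gamma$ such that $\bE=\bA-\bL$ always satisfies
\[
\bE\succeq\mathbf 0,\qquad \tr\bE\le\Gamma,\qquad \norm{\bE}\le\Gamma/r,
\]
and such that $\E\Gamma^2\lesssim n\tau_r^2$.
\end{lemma}

\begin{lemma}[Regression from few columns]\label{lem:reg}
Let $\bZ\in\R^{n\times d}$ have orthonormal columns and let $\bC\in\R^{n\times n}$. From at most $4d$ columns of $\bC$, and with $O(nd^3)$ operations, one can compute $\widehat\bC$ of rank at most $d$ with $\E\fro{\bC-\widehat\bC}^2\le5\fro{\bC(\bI-\bZ\bZ^\top)}^2$.
\end{lemma}

We run Lemma~\ref{lem:nys} once and define
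\begin{equation}\label{eq:gamma}
\gamma^2=\tau_r^2+\Gamma^2/n,\qquad\text{so that}\qquad\E\gamma^2\lesssim\tau_r^2 .
\end{equation}
The remaining lemmas of Sections~\ref{sec:sampling} and~\ref{sec:lra}, and Proposition~\ref{prop:const}, are conditional on $(\bL,\Gamma)$.

The point of $\bL$ is that every residual $\bA-\bB$ is the sum of a \emph{known} matrix $\bL-\bB$ and a psd matrix $\bE$ of small trace. This restores an off-diagonal inequality.

\begin{lemma}[Off-diagonal inequality for residuals]\label{lem:env}
Given $\bB$, let $\bR=\bA-\bB$ and let $\bL-\bB=\bU\bSig\bV^\top$ be an SVD. Put
\[
a_i=\bE_{ii}+(\bU\bSig\bU^\top)_{ii},\qquad b_j=\bE_{jj}+(\bV\bSig\bV^\top)_{jj}.
\]
Then $\bR_{ij}^2\le a_ib_j$ for all $i,j$, and $S:=\sum_ia_i=\sum_jb_j\le2\Gamma+\norm{\bR}_*$.
\end{lemma}

\begin{proof}
The entry $\bR_{ij}$ is the inner product of $(\bE^{1/2}\mathbf e_i,\bSig^{1/2}\bU^\top\mathbf e_i)$ and $(\bE^{1/2}\mathbf e_j,\bSig^{1/2}\bV^\top\mathbf e_j)$, whose squared lengths are $a_i$ and $b_j$. Both sums equal $\tr\bE+\norm{\bR-\bE}_*\le2\tr\bE+\norm{\bR}_*$.
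\end{proof}

\begin{algorithm}[H]
\caption{Entry-squared sampling from a residual}\label{alg:sample}
\begin{algorithmic}[1]
\Require $\bL$, the diagonal of $\bA$, and a low-rank matrix $\bB\neq\bA$.
\Ensure A pair $(I,J)$ with distribution $\bR_{ij}^2/\fro{\bR}^2$, where $\bR=\bA-\bB$.
\State Compute $a_i$, $b_j$, and $S$ as in Lemma~\ref{lem:env}.
\Loop
\State Draw $I$ with probabilities $a_i/S$ and, independently, $J$ with probabilities $b_j/S$.
\State Query $\bA_{IJ}$. With probability $\bR_{IJ}^2/(a_Ib_J)$, accept and \Return $(I,J)$.
\EndLoop
\end{algorithmic}
\end{algorithm}

Call one pass through the loop a \emph{round}. A round accepts $(i,j)$ with probability $\bR_{ij}^2/S^2$, so the output has the stated distribution. The total acceptance probability is $p=\fro{\bR}^2/S^2$. Since $\norm{\bR}_*\le\sqrt n\fro{\bR}$,
\begin{equation}\label{eq:S}
S^2\le8\Gamma^2+2n\fro{\bR}^2 .
\end{equation}
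If $\rank\bB\le r$, then $\fro{\bR}\ge\tau_r$, and \eqref{eq:S} will give Theorem~\ref{thm:sampling}(a). Part (b) needs a constant-factor approximation to $\bA$, which we construct next. Below, $S=0$ means that $\bA=\bB$ is known exactly, and we omit this trivial case.

\subsection{Importance Weights without Column Norms}

A sampled column is normally reweighted by the inverse of its probability. We will sample more columns than we can read, so we replace the inverse probability by a waiting time.

\begin{lemma}[Weighted samples]\label{lem:weights}
Let $\bB$ have rank $O(r)$, let $\bR=\bA-\bB$, and let $s\in[n]$. With $O(nr)$ expected queries and $O(nr^2)$ expected operations, one can draw a number $\xi$ and nonnegative diagonal matrices $\bW,\bW'$ with the following properties. Given $\xi$, the two matrices are independent, and
\begin{equation}\label{eq:weights}
\E[\bW\mid\xi]\preceq\bI,\qquad \E\big[\fro{\bR(\bI-\bW)\bV}^2\bigm|\xi\big]\le2\xi\fro{\bV}^2\quad\text{for every fixed }\bV.
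\end{equation}
The same holds for $\bW'$ and $\bR^\top$. Moreover,
\[
\E\xi\lesssim\frac{\gamma^2}{r}+\frac{\fro{\bR}^2}{s},\qquad\E\nnz(\bW)\lesssim s,\qquad\E[\nnz(\bW)\nnz(\bW')]\lesssim s^2.
\]
\end{lemma}

\begin{proof}
A \emph{trial} produces a vector $w\in\R^n$ as follows. Run one round, and set $w=0$ if it rejects. If it accepts, keep $J$ fixed and repeat the acceptance test with fresh draws of $I$ until it accepts again. If this takes $G$ repetitions, set $w=(SG/b_J)\mathbf e_J$.

Given $J=j$, the test accepts with probability $\pi_j=\norm{\bR_{*,j}}^2/(Sb_j)$. Thus $\E G=1/\pi_j$ and $\E G^2\le2/\pi_j^2$. The trial selects $j$ with probability $b_j\pi_j/S$. Hence, for every nonzero column of $\bR$,
\[
\E w_j=1,\qquad \E w_j^2\le2S^2/\norm{\bR_{*,j}}^2,
\]
and $w_j=0$ for zero columns. A trial makes at most $1+\sum_jb_j/S=2$ expected queries. The matrix $\bR\operatorname{diag}(w)\bV$ has mean $\bR\bV$, and its expected squared Frobenius norm is at most $2S^2\fro{\bV}^2$. So the average $\bW$ of $\operatorname{diag}(w)$ over $N$ independent trials satisfies \eqref{eq:weights} with $\xi=S^2/N$. Define $\bW'$ from $N$ further trials with rows and columns exchanged.

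We choose $N$ beforehand from separate rounds. Let $N'$ be the time of the $(s+1)$st acceptance, and take $N=\min\{nr,N'\}$; this requires at most $nr$ rounds. If $p>0$, the negative binomial variable $N'$ satisfies $\E[s/(N'-1)]=p$ and $\E(pN')^2\le(s+1)(s+2)$. The support bounds follow, since $\E[\nnz(\bW)\mid N]\le pN$ and likewise for $\bW'$. For $p=0$ they are trivial. In both cases,
\[
\E\xi\le S^2/(nr)+\fro{\bR}^2/s .
\]
Finally, let $q=r+\rank\bB$. Since $\bA_r-\bB$ has rank at most $q$, we have $\fro{\bR-\bR_q}\le\tau_r$. Therefore $S\le2\Gamma+\sqrt q\fro{\bR}+\sqrt n\,\tau_r$, which gives $S^2/(nr)\lesssim\gamma^2/r+\fro{\bR}^2/n$.
\end{proof}

\subsection{A Constant-Factor Approximation}

The squared Frobenius error of $\bL$ may be too large by a factor of about $n/r$. We remove this factor in two steps, each of which gains $\sqrt{n/r}$.

\begin{proposition}[Constant-factor approximation]\label{prop:const}
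With $O(nr)$ expected queries and $O(nr^3)$ expected operations, one can compute $\bB_\star$ of rank $O(r)$ with $\E\fro{\bA-\bB_\star}^2\lesssim\gamma^2$.
\end{proposition}

\begin{proof}
We may assume that $n/r$ exceeds a large constant, since otherwise we can read $\bA$. Given $\bB$ of rank $O(r)$ with residual $\bR$, we will compute $\widehat\bR$ of rank $O(r)$ such that
\begin{equation}\label{eq:refine}
\E\fro{\bR-\widehat\bR}^2\lesssim\mu:=\gamma^2+\sqrt{r/n}\,\fro{\bR}^2 .
\end{equation}
Start from $\bB=\bL$, whose squared error is $\fro{\bE}^2\le\Gamma^2/r\le(n/r)\gamma^2$. Two updates $\bB\gets\bB+\widehat\bR$ then prove the proposition.

\emph{The samples control $\bR$.} Apply Lemma~\ref{lem:weights} with $s=\lceil\sqrt{nr}\rceil$, so that $r\E\xi\lesssim\mu$. Let $q=2r+\rank\bB$ and $\bT=\bR-\bR_q$; then $\fro{\bT}\le\tau_r$. Let $\bV$ hold the top $q$ right singular vectors of $\bR$, and put
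\[
\bG=\bV^\top\bW\bV,\qquad\bD=\bR_q\bV(\bI-\bG)=\bR_q(\bI-\bW)\bV.
\]
Since $\bR_q$ is $\bR$ multiplied on the left by an orthogonal projector, \eqref{eq:weights} gives $\E\fro{\bD}^2\le2q\E\xi\lesssim\mu$. Conjugating the inequality $\bI\preceq2\bG+(\bI-\bG)^2$ by $\bR_q\bV$ yields
\[
\bR_q\bR_q^\top\preceq2\bR_q\bW\bR_q^\top+\bD\bD^\top\preceq4\bR\bW\bR^\top+4\bT\bW\bT^\top+\bD\bD^\top .
\]
Add $\bT\bT^\top$ to both sides, and repeat the argument for $\bR^\top$. We obtain psd matrices $\bDel$ and $\bDel'$, which are functions of $\bW$ and $\bW'$ respectively, with
\begin{equation}\label{eq:control}
\bR\bR^\top\preceq4\bR\bW\bR^\top+\bDel,\qquad\bR^\top\bR\preceq4\bR^\top\bW'\bR+\bDel',\qquad\E\tr(\bDel+\bDel')\lesssim\mu .
\end{equation}

\emph{Reconstruction.} Let $\bC=\bR\bW^{1/2}$ and $\bM=(\bW')^{1/2}\bC$. Reading $\bM$ takes $O(s^2)=O(nr)$ expected queries. By conditional independence,
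\[
\E\fro{\bM-\bM_q}^2\le\E\fro{(\bW')^{1/2}\bT\bW^{1/2}}^2\le\tau_r^2 .
\]
Let $\bZ$ be an orthonormal basis for the range of $\bM^\top\mathbf\Omega$, where $\mathbf\Omega$ is standard Gaussian with $2q+1$ columns. By \cite[proof of Thm.~10.5]{HMT11}, $\E_{\mathbf\Omega}\fro{\bM(\bI-\bZ\bZ^\top)}^2\le2\fro{\bM-\bM_q}^2$. The second inequality in \eqref{eq:control} and conditional independence now give
\[
\E\fro{\bC(\bI-\bZ\bZ^\top)}^2\le4\E\fro{\bM(\bI-\bZ\bZ^\top)}^2+\E\tr(\bW\bDel')\le8\tau_r^2+\E\tr\bDel'\lesssim\mu .
\]
Lemma~\ref{lem:reg} produces $\widehat\bC$ of rank $O(r)$ with $\E\fro{\bC-\widehat\bC}^2\lesssim\mu$. Let $\bY$ be an orthonormal basis for its range. The first inequality in \eqref{eq:control} gives
\[
\E\fro{(\bI-\bY\bY^\top)\bR}^2\le4\E\fro{\bC-\widehat\bC}^2+\E\tr\bDel\lesssim\mu .
\]
Applying Lemma~\ref{lem:reg} to $\bR^\top$ and $\bY$ proves \eqref{eq:refine}. The two regressions read $O(r)$ rows and columns, and they dominate the arithmetic cost.
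\end{proof}

\subsection{Sampling after a Projection}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
The preprocessing computes $\bL$, $\Gamma$, and $\bB_\star$ with $r=k$. Put
\[
\kappa=1+\big(\Gamma^2/n+\fro{\bA-\bB_\star}^2\big)/\tau_k^2 .
\]
If $\tau_k=0$, the numerator vanishes almost surely and we set $\kappa=1$. By \eqref{eq:gamma} and Proposition~\ref{prop:const}, $\E\kappa\lesssim1$. It suffices to show that, given the past, each request costs $O(n\kappa)$ expected queries. For (a), Algorithm~\ref{alg:sample} takes $1/p\lesssim n\kappa$ expected rounds by \eqref{eq:S}.

For (b), let $\bR=\bA-\bB_\star$, with $S$ as in Lemma~\ref{lem:env}. Let $\bPi=\bI-\bP$, and compute $u_j=\norm{\bPi(\bB_\star)_{*,j}}^2$ and $U=\sum_ju_j$. Repeat the following step. With probability $U/(U+S^2)$, propose an index drawn with probabilities $u_j/U$. Otherwise run one round on $\bR$, and propose $J$ if the round accepts. If an index $j$ is proposed, read column $j$ and return $j$ with probability
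\[
\frac{\norm{\bPi\bA_{*,j}}^2}{2u_j+2\norm{\bR_{*,j}}^2}\le1 .
\]
A step proposes $j$ with probability $(u_j+\norm{\bR_{*,j}}^2)/(U+S^2)$. It therefore returns $j$ with probability $\norm{\bPi\bA_{*,j}}^2/(2U+2S^2)$, which proves correctness. A step costs at most one query, plus $n$ if it makes a proposal. The expected total is at most
\[
2\,\frac{U+S^2+n(U+\fro{\bR}^2)}{\fro{\bPi\bA}^2}\lesssim n\kappa,
\]
by \eqref{eq:S} and the bounds $U\le2\fro{\bPi\bA}^2+2\fro{\bR}^2$ and $\fro{\bPi\bA}\ge\tau_k$.
\end{proof}

\section{Query-Optimal Low-Rank Approximation}\label{sec:lra}

We now take $k\le r$; eventually $r$ will be of order $k/\epsilon$. If $\bQ$ has orthonormal columns and $\bH=\bQ^\top\bA\bQ$, then for every $\bM$,
\begin{equation}\label{eq:pyth}
\fro{\bA-\bQ\bM\bQ^\top}^2=\fro{\bA}^2-\fro{\bH}^2+\fro{\bH-\bM}^2 .
\end{equation}
The best $\bM$ of rank $k$ thus has squared error $\tau_k^2+\sum_{i\le k}(\lambda_i(\bA)^2-\lambda_i(\bH)^2)$. Our aim is to reach a subspace of dimension $4k$ while keeping this sum small.

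\subsection{The Initial Subspace}

\begin{lemma}[Loss under compression]\label{lem:proj}
Let $\bA$ be any psd matrix, let $\bQ$ have $d$ orthonormal columns, and let $\bP=\bQ\bQ^\top$. For $l\le d$,
\[
\sum_{i\le l}\big(\lambda_i(\bA)^2-\lambda_i(\bQ^\top\bA\bQ)^2\big)\le2\fro{(\bI-\bP)\bA_l}^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pyth}, the left side is at most
\[
\fro{\bA-\bP\bA_l\bP}^2-\fro{\bA-\bA_l}^2=\fro{\bA_l-\bP\bA_l\bP}^2-2\ip{\bA-\bA_l,\bP\bA_l\bP}.
\]
The inner product of two psd matrices is nonnegative. The first term on the right equals $\fro{(\bI-\bP)\bA_l}^2+\fro{\bP\bA_l(\bI-\bP)}^2$.
\end{proof}

\begin{lemma}[Initial subspace]\label{lem:init}
There is an absolute constant $C_0\ge8$ with the following property. Let $d\le n$ be an integer in $[C_0r,2C_0r]$. With $O(nr)$ expected queries and $O(nr^3)$ expected operations, one can compute $\bQ\in\R^{n\times d}$ with orthonormal columns such that, with probability at least $0.98$,
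\[
\sum_{i\le k}\big(\lambda_i(\bA)^2-\lambda_i(\bQ^\top\bA\bQ)^2\big)\lesssim k\gamma^2/r .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:weights} to $\bR=\bA-\bB_\star$ with $s=r$. Then $\E\xi\lesssim\gamma^2/r$ by Proposition~\ref{prop:const}. Let $\bP$ project onto the span of the columns of $\bB_\star$ and $\bR\bW$, and let $\bU$ hold the top $k$ eigenvectors of $\bA$. Since $(\bI-\bP)\bA\bU=(\bI-\bP)\bR(\bI-\bW)\bU$, we have
\[
\E\fro{(\bI-\bP)\bA_k}^2\le2k\E\xi\lesssim k\gamma^2/r .
\]
The span has expected dimension $O(r)$, so for large $C_0$ its dimension is at most $d$ with probability at least $0.99$. In that case extend it to dimension $d$, and otherwise return any $\bQ$. Lemma~\ref{lem:proj} and Markov's inequality finish the proof.
\end{proof}

\subsection{Estimating a Compression}

We cannot afford to compute $\bQ^\top\bA\bQ$. We can, however, estimate it with noise whose variance is bounded in every direction. Assume $\bE\ne\mathbf 0$, since otherwise $\bA$ is known.

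\begin{lemma}[Noisy compression]\label{lem:est}
Let $\bQ\in\R^{n\times d}$ have orthonormal columns, let $m\ge2rd$, and put $\delta^2=2d\Gamma^2/(rm)$. With $m$ queries one can compute
\[
\textsc{Estimate}(\bQ,m)=\bQ^\top\bA\bQ+\bN,\qquad\bN=\bZ_1+\dots+\bZ_m,
\]
where the $\bZ_l$ are i.i.d.\ symmetric matrices with $\E\bZ_l=\mathbf 0$, $\norm{\bZ_l}\le\delta$, and $\E\bZ_l^2\preceq(\delta^2/m)\bI$. In particular, $\E\fro{\bN\bU}^2\le\delta^2\fro{\bU}^2$ for every fixed $\bU$.
\end{lemma}

\begin{proof}
Let $\bq_i^\top$ be row $i$ of $\bQ$, and put $\ell_i=\norm{\bq_i}^2$ and $D=\tr\bE$. Draw $(i,j)$ with probability $p_{ij}$ and form $\bY$, where
\[
p_{ij}=\frac{\bE_{ii}\ell_j+\bE_{jj}\ell_i}{2Dd},\qquad\bY=\frac{\bE_{ij}}{p_{ij}}\cdot\frac{\bq_i\bq_j^\top+\bq_j\bq_i^\top}{2}.
\]
By the AM--GM inequality and $\bE_{ij}^2\le\bE_{ii}\bE_{jj}$, we have $p_{ij}\ge|\bE_{ij}|\sqrt{\ell_i\ell_j}/(Dd)$. Hence $\E\bY=\bQ^\top\bE\bQ$ and $\norm{\bY}\le Dd$. Next use $(\bX+\bX^\top)^2\preceq2\bX\bX^\top+2\bX^\top\bX$ and the symmetry of $p_{ij}$. Omitting zero terms,
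\[
\E\bY^2\preceq\sum_{i,j}\frac{\bE_{ij}^2\ell_j}{p_{ij}}\bq_i\bq_i^\top\preceq2Dd\sum_i\frac{(\bE^2)_{ii}}{\bE_{ii}}\bq_i\bq_i^\top\preceq2Dd\norm{\bE}\,\bI\preceq m\delta^2\bI .
\]
Return $\bQ^\top\bL\bQ$ plus the average of $m$ independent copies $\bY_l$. Then $\bZ_l=(\bY_l-\E\bY)/m$, and $\norm{\bZ_l}\le2\Gamma d/m\le\delta$ because $m\ge2rd$.
\end{proof}

\subsection{Halving the Dimension}

The noise $\bN$ may have some very large eigenvalues, so the top $k$ eigenvectors of an estimate can be spurious. The next lemma shows that it is safe to keep the top \emph{half}. It needs no bound on $\norm{\bN}$, and this is what avoids the logarithm.

\begin{lemma}[Halving]\label{lem:half}
Let $j\ge k$, and let $\bH\in\R^{8j\times8j}$ be psd with eigenvalues $h_i$. Let $\hH=\bH+\bN$, with $\bN$ and $\delta>0$ as in Lemma~\ref{lem:est}. Let $\bV$ hold eigenvectors for the $4j$ largest eigenvalues of $\hH$, and let $h_i'=\lambda_i(\bV^\top\bH\bV)$. Fix $\eta\ge\delta$ and put $\theta=h_{3j}+\eta$. There are nonnegative random variables $\Lambda_1,\Lambda_2$ with $\E\Lambda_1\le8k\eta^2$ and $\E\Lambda_2\le8k\eta$ such that, with probability at least $1-8\delta^2/\eta^2$,
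\begin{equation}\label{eq:half}
\sum_{i\le k:\ h_i\ge2\theta}\big(h_i^2-h_i'^2\big)\le\Lambda_1\qquad\text{and}\qquad\sum_{i\le k}(h_i-h_i')\le\Lambda_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the event $\fro{\bN}^2\le j\eta^2$. It has the stated probability by Markov's inequality. On $\mathcal G$, the $(j+1)$st singular value of $\bN$ is at most $\eta$. Weyl's inequality then gives $\lambda_{4j}(\hH)\le h_{3j}+\eta$ and
\[
h_{3j}-\eta\le\lambda_{2j}(\hH)=\lambda_{2j}(\bV^\top\hH\bV)\le h'_j+\eta .
\]
Thus, on $\mathcal G$,
\begin{equation}\label{eq:weyl}
\lambda_{4j}(\hH)\le\theta,\qquad h_k'\ge\theta-3\eta .
\end{equation}

\emph{Large eigenvalues.} Let $\bu_i$ be the eigenvectors of $\bH$, so that $(\hH-h_i\bI)\bu_i=\bN\bu_i$. On $\mathcal G$, every discarded eigenvalue of $\hH$ is at most $\theta$. If $h_i\ge2\theta$, it follows that
\[
\norm{(\bI-\bV\bV^\top)\bu_i}\le\frac{\norm{\bN\bu_i}}{h_i-\theta}\le\frac{2\norm{\bN\bu_i}}{h_i}.
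\]
Lemma~\ref{lem:proj}, applied to $\bH$, gives the first bound in \eqref{eq:half} with $\Lambda_1=8\sum_{i\le k}\norm{\bN\bu_i}^2$.

\emph{A smoothed test matrix.} Let $f$ vanish on $(-\infty,\theta]$ and have derivative
\[
f'(x)=\delta^{-1}\big(1-|x-x_0|/\delta\big)_+,\qquad x_0=\theta+\delta .
\]
Then $0\le f\le1$, and $f=1$ on $[\theta+2\delta,\infty)$. Let $\bU$ hold the $\bu_i$ with $i\le k$ and $h_i>\theta$. Define
\[
\bF=f(\hH),\qquad\bX=\bF\bU\bU^\top\bF,\qquad\Lambda=\sum_{i\le k}(h_i-\theta)_+-\ip{\bH-\theta\bI,\bX}.
\]
Since $\mathbf 0\preceq\bX\preceq\bI$ and $\rank\bX\le k$, Ky Fan's maximum principle gives $\Lambda\ge0$. On $\mathcal G$, the range of $\bX$ lies in that of $\bV$ by \eqref{eq:weyl}. The same principle then gives $\ip{\bH-\theta\bI,\bX}\le\sum_{i\le k}(h_i'-\theta)_+$. Also by \eqref{eq:weyl}, for $i\le k$,
\[
h_i-h_i'\le(h_i-\theta)_+-(h_i'-\theta)_++3\eta .
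\]
So the second bound in \eqref{eq:half} holds with $\Lambda_2=\Lambda+3k\eta$. It remains to prove $\E\Lambda\le5k\delta$. Substituting $\bH=\hH-\bN$, we find
\[
\Lambda=\tr\big(\bU^\top(\hH-\theta\bI)(\bI-\bF^2)\bU\big)-\tr(\bU^\top\bN\bU)+\ip{\bN,\bX}.
\]
The first term is at most $2k\delta$, because $(x-\theta)(1-f(x)^2)\le2\delta$ for all $x$. The second has mean zero. We bound the mean of the third by $3k\delta$.

\emph{Leaving one sample out.} Let $\hH^\circ=\hH-\bZ_1$, and define $\bF^\circ$ and $\bX^\circ$ from $\hH^\circ$ as above. These matrices are independent of $\bZ_1$. The triangle function is a characteristic function, so $f'(x)=\delta^{-1}\int e^{\mathrm i\omega(x-x_0)}\,d\mu(\omega)$ for some probability measure $\mu$. Integrating in $x$ and applying Duhamel's formula gives
\[
\bG:=(\bF-\bF^\circ)\bU=\frac1\delta\int\!\!\int_0^1e^{-\mathrm i\omega x_0}\,e^{\mathrm i\omega(1-v)\hH}\,\bZ_1\,e^{\mathrm i\omega v\hH^\circ}\bU\,dv\,d\mu(\omega).
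\]
The factor to the left of $\bZ_1$ is unitary. The factor to its right is independent of $\bZ_1$ and has squared Frobenius norm at most $k$. By Jensen's inequality and $\E\bZ_1^2\preceq(\delta^2/m)\bI$, we get $\E\fro{\bG}^2\le k/m$. Likewise $\E\fro{\bZ_1\bF^\circ\bU}^2\le k\delta^2/m$. The samples are exchangeable and $\E\ip{\bZ_1,\bX^\circ}=0$, so
\begin{align*}
\E\ip{\bN,\bX}=m\E\ip{\bZ_1,\bX-\bX^\circ}&=m\E\big[2\ip{\bG,\bZ_1\bF^\circ\bU}+\ip{\bG,\bZ_1\bG}\big]\\
&\le m\Big(2\sqrt{k/m}\,\sqrt{k\delta^2/m}+\delta k/m\Big)=3k\delta .\qedhere
\end{align*}
\end{proof}

\subsection{The Algorithm}

There are about $\log(r/k)$ halving steps, and they must share $O(nr)$ queries. Two groups of steps are expensive: the first ones, where the dimension is largest, and those where the cutoff $\theta$ first becomes comparable to the $k$th eigenvalue. A pilot estimate of the spectrum lets us pay for both.

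\begin{algorithm}[H]
\caption{Query-optimal psd low-rank approximation}\label{alg:lra}
\begin{algorithmic}[1]
\Require Psd matrix $\bA\in\R^{n\times n}$ and integers $1\le k\le r\le n$.
\Ensure Psd matrix $\bB$ of rank at most $k$.
\State Let $T\ge0$ be the least integer with $d:=8k2^T\ge C_0r$. If $n\le d$, read $\bA$ and \Return $\bA_k$.
\State Compute $\bL,\Gamma$ by Lemma~\ref{lem:nys}, and set $\nu=\Gamma^2/(nr^2)$. If $\tr(\bA-\bL)=0$, \Return $\bL_k$.
\State Compute $\bQ^{(0)}\in\R^{n\times d}$ by Lemma~\ref{lem:init}, and the pilot $\widetilde\bH=\textsc{Estimate}(\bQ^{(0)},2nr)$.
\State For $0\le t\le T$, set $j_t=k2^{T-t}$ and $s_t=\lambda_{2j_t}(\widetilde\bH)_++\sqrt{d\nu}$. Set $\Phi=\sum_tj_ts_t^2$.
\For{$t=0,\dots,T$}
\State Set $\alpha_t=2^{-t/2}+\sum_{u\le t}2^{-(t-u)/2}\,j_us_u^2/\Phi$.
\State Let $\bV$ hold eigenvectors for the $4j_t$ largest eigenvalues of $\textsc{Estimate}(\bQ^{(t)},\lceil2nr\alpha_t\rceil)$.
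\State Set $\bQ^{(t+1)}=\bQ^{(t)}\bV$.
\EndFor
\State Set $\bQ=\bQ^{(T+1)}$. Let $\bM$ be a psd matrix of rank at most $k$ nearest to $\textsc{Estimate}(\bQ,2nr)$ in Frobenius norm.
\State \Return $\bB=\bQ\bM\bQ^\top$.
\end{algorithmic}
\end{algorithm}

Theorem~\ref{thm:lra} follows from the next result with $r=\min\{n,\lceil Ck/\epsilon\rceil\}$, since $\tau_r\le\tau_k$ and $\tau_n=0$.

\begin{theorem}[Error for a given budget]\label{thm:budget}
Algorithm~\ref{alg:lra} uses $O(nr)$ queries and $O(nr^3)$ operations in expectation. For an absolute constant $C\ge1$, with probability at least $0.9$,
\[
\fro{\bA-\bB}^2\le\tau_k^2+C\,\frac kr\,\tau_k\tau_r .
\]
\end{theorem}

\begin{proof}
We have $\sum_t\alpha_t\le2/(1-2^{-1/2})<7$, so the loop makes $O(nr)$ queries. Each sample takes $O(r)$ operations if $\sum_l\bY_l$ is formed as a sparse matrix multiplied on both sides by $\bQ^{(t)}$. The remaining work in step $t$ is $O(nrj_t)$. This proves the cost bounds.

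Let $h_i^{(t)}=\lambda_i\big((\bQ^{(t)})^\top\bA\bQ^{(t)}\big)$ and $g_i=h_i^{(0)}$. By interlacing, $g_i\le\lambda_i(\bA)$ and $h_i^{(t)}$ is nonincreasing in $t$. By \eqref{eq:gamma} and Lemma~\ref{lem:init}, except with probability $0.03$,
\begin{equation}\label{eq:start}
\nu\lesssim\frac{\tau_r^2}{r^2},\qquad\sum_{i\le k}\big(\lambda_i(\bA)^2-g_i^2\big)\lesssim\frac kr\tau_r^2 .
\end{equation}
Condition on $\bL$, $\Gamma$, and $\bQ^{(0)}$, and assume \eqref{eq:start}. Call step $t$ \emph{late} if $g_{3j_t}\ge g_k/8$, and \emph{early} otherwise. The late steps are those with $t\ge t_*$, for some $t_*\le T+1$.

\emph{The pilot.} Its noise $\bN$ has parameter $\delta^2=d\nu$. The index ranges $(j_t,2j_t]$ are disjoint and lie above $k$. By the Hoffman--Wielandt inequality,
\[
\sum_tj_t\,\lambda_{2j_t}(\widetilde\bH)_+^2\le\sum_{i>k}\lambda_i(\widetilde\bH)^2\le2\tau_k^2+2\fro{\bN}^2 .
\]
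Hence $\E\Phi\lesssim\tau_k^2+d^2\nu\lesssim\tau_k^2$. If $t_*\le T$, put $j=j_{t_*}$ and let $\bU$ hold the top $3j$ eigenvectors of $(\bQ^{(0)})^\top\bA\bQ^{(0)}$. Weyl's inequality and interlacing give
\[
g_k/8\le g_{3j}\le\lambda_{2j}(\bU^\top\widetilde\bH\bU)+\lambda_{j+1}(-\bU^\top\bN\bU)\le\lambda_{2j}(\widetilde\bH)+\fro{\bN\bU}/\sqrt j ,
\]
and $\E\fro{\bN\bU}^2\le3jd\nu$. So, except with probability $0.02$,
\begin{equation}\label{eq:pilot}
\Phi\lesssim\tau_k^2,\qquad\text{and}\qquad g_k\lesssim s_{t_*}\ \text{ if }t_*\le T.
\end{equation}
Condition on a pilot that satisfies \eqref{eq:pilot}.

\emph{The noise levels.} Step $t$ works in dimension $8j_t=d2^{-t}\le n\alpha_t$, so Lemma~\ref{lem:est} applies. Its parameter satisfies $\delta_t^2\le8j_t\nu/\alpha_t$. Keeping either the first term of $\alpha_t$ or the term $u=t_*$, we obtain
\[
\delta_t^2\le d\nu\,2^{-t/2}\quad\text{for all }t,\qquad\delta_t^2\le\frac{8\nu\Phi}{s_{t_*}^2}\,2^{-(t-t_*)/2}\quad\text{for }t\ge t_* .
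\]
Set $\eta_t=100\cdot2^{t/8}\delta_t$ for early steps and $\eta_t=100\cdot2^{(t-t_*)/8}\delta_t$ for late steps. Summing geometric series, and using \eqref{eq:start} and \eqref{eq:pilot},
\begin{equation}\label{eq:sums}
\sum_t\frac{8\delta_t^2}{\eta_t^2}<0.02,\qquad\sum_t\eta_t^2\lesssim d\nu\lesssim\frac{\tau_r^2}{r},\qquad\sum_{t\ge t_*}g_k\eta_t\lesssim\sqrt{\nu\Phi}\lesssim\frac{\tau_k\tau_r}{r}.
\end{equation}
Apply Lemma~\ref{lem:half} to each step, conditionally on the earlier ones, with $\eta=\eta_t$. Denote its quantities by $\theta_t$, $\Lambda_{1,t}$, and $\Lambda_{2,t}$, and note that $\theta_t\le g_{3j_t}+\eta_t$. Except with probability $0.02$, \eqref{eq:half} holds at every step.

\emph{The total loss.} For $i\le k$, the \emph{drop} of $(i,t)$ is $(h_i^{(t)})^2-(h_i^{(t+1)})^2\ge0$. Call $(i,t)$ \emph{counted} if $h_i^{(t)}\ge g_k/2$. If index $i$ has an uncounted step, then its counted drops already total at least $\frac34g_i^2$, while all its drops total at most $g_i^2$. So the sum of all drops is at most $\frac43$ times the sum of the counted drops.

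The drops at step $t$ with $h_i^{(t)}\ge2\theta_t$ total at most $\Lambda_{1,t}$. Any other counted pair has $g_k/2\le h_i^{(t)}<2\theta_t$, and its drop is at most $4\theta_t(h_i^{(t)}-h_i^{(t+1)})$. If $t$ is late, then $\theta_t\le g_k+\eta_t$. If $t$ is early and such a pair exists, then $g_k/4<\theta_t\le g_k/8+\eta_t$, which forces $\theta_t\le2\eta_t$. Therefore
\[
\sum_{i\le k}\big(g_i^2-(h_i^{(T+1)})^2\big)\le\frac43\sum_t\Big(\Lambda_{1,t}+4\big(2\eta_t+g_k\mathbf 1_{t\ge t_*}\big)\Lambda_{2,t}\Big).
\]
The right side is nonnegative, and by \eqref{eq:sums} its mean is $O(k\tau_k\tau_r/r)$. So, except with probability $0.01$ more,
\begin{equation}\label{eq:loss}
\sum_{i\le k}\big(g_i^2-(h_i^{(T+1)})^2\big)\lesssim\frac kr\tau_k\tau_r .
\end{equation}

\emph{The last estimate.} The final compression $\bH=\bQ^\top\bA\bQ$ has dimension $4k$. Its noise satisfies $\E\fro{\bN}^2\le16k^2\nu$, so $\fro{\bN}\lesssim k\tau_r/r$ except with probability $0.01$. The choice of $\bM$ and the triangle inequality give $\fro{\bH-\bM}\le\fro{\bH-\bH_k}+2\fro{\bN}$. Interlacing gives $\fro{\bH-\bH_k}\le\tau_k$. By \eqref{eq:pyth},
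\[
\fro{\bA-\bB}^2\le\tau_k^2+\sum_{i\le k}\big(\lambda_i(\bA)^2-\lambda_i(\bH)^2\big)+4\tau_k\fro{\bN}+4\fro{\bN}^2 .
\]
Now apply \eqref{eq:start} and \eqref{eq:loss}. The failure probabilities sum to at most $0.09$.
\end{proof}

\section{Error Estimation}

As in \cite{BEMT26}, we estimate a norm by averaging acceptance probabilities.

\begin{proof}[Proof of Theorem~\ref{thm:error}]
For (a), apply Lemma~\ref{lem:nys} with $r=k$. Draw $I,J$ as in Algorithm~\ref{alg:sample} and set $X=\bR_{IJ}^2/(a_Ib_J)$. Return $S^2$ times the average of $N$ independent copies of $X$. The answer is exact if $\bR=\mathbf 0$.

Otherwise, $X\in[0,1]$ has mean $p=\fro{\bR}^2/S^2$ and variance at most $p$. With probability at least $0.99$ we have $\Gamma^2\lesssim n\tau_k^2\le n\fro{\bR}^2$, and then $p\gtrsim1/n$ by \eqref{eq:S}. By Chebyshev's inequality, $N=O(n/\epsilon^2)$ copies give relative error $\epsilon$ with overall probability at least $0.98$.

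For (b), apply (a) to the output of Theorem~\ref{thm:lra}, using accuracy $\epsilon/3$ in both.
\end{proof}

\subsection{Optimality}

\begin{theorem}[Error estimation: Lower bound]\label{thm:lower}
Let $1\le k\le n/2$ and $\epsilon\in(0,1/2)$. Suppose an algorithm estimates $\tau_k^2$ to a factor $1\pm\epsilon$ with probability at least $2/3$ for every psd matrix. Then it makes $\Omega(nk+\min\{n/\epsilon^2,n^2\})$ queries in the worst case.
\end{theorem}

\begin{proof}
Suppose the algorithm makes at most $q$ queries. Give index $i\le k$ the color $c_i=i$, and give the other indices independent uniform colors in $[k]$. Let $\bA_{il}=\mathbf 1_{c_i=c_l}$. Form $\bA'$ in the same way after recoloring a uniformly random index $j>k$ with a new color. Both matrices are psd, with ranks $k$ and $k+1$. A correct estimate is zero for $\bA$ and positive for $\bA'$. The two runs, with shared random bits, must therefore differ with probability at least $1/3$.

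They can differ only if the run on $\bA$ finds an off-diagonal $1$ in row or column $j$. Fix $j$, the other colors, and the random bits. Until such an entry is found, the run does not depend on $c_j$, and each off-diagonal query involving $j$ tests one color. So the first $\lfloor k/6\rfloor$ such queries find a $1$ with probability at most $1/6$. In the run on $\bA$, at most $12q/k$ indices are involved in more than $k/6$ queries, and $j$ is independent of this run. Thus
\[
\frac13\le\frac16+\frac{12q}{k(n-k)},\qquad\text{so}\qquad q\ge\frac{nk}{144}.
\]

For the other term, let $\bC$ be psd of dimension $n-k$. After reading its diagonal, we can simulate queries to $\tr(\bC)\bI_k\oplus\bC$, whose optimal rank-$k$ error is $\fro{\bC}$. Estimating $\fro{\bC}^2$ to a factor $1\pm\epsilon$ takes $\Omega(\min\{n/\epsilon^2,n^2\})$ queries \cite[Thm.~7]{BEMT26}. This bounds $q+n$ from below, and $q+n\le145q$.
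\end{proof}

\section{Applications}

\subsection{Randomly Pivoted Factorizations and Volume Sampling}

Randomly pivoted QR \cite{DV06} draws each new column in proportion to its squared distance from the span of the earlier ones. Randomly pivoted LU \cite{GW26} draws each pivot in proportion to the squared entries of the current residual, and then eliminates it. Volume sampling \cite{DRVW06} draws a set $\mathcal S$ of $k$ columns with probability proportional to $\det(\bA_{*,\mathcal S}^\top\bA_{*,\mathcal S})$. It attains the optimal worst-case bounds for Frobenius-norm column selection \cite{DRVW06,GS12}. These determinants are minors of $\bA^2$, whose entries we cannot query.

\begin{corollary}[Pivoting and volume sampling]
Let $\bA$ be psd with rank at least $k$. One can simulate $k$ steps of randomly pivoted QR or LU exactly with $O(nk)$ expected queries. For $\delta\in(0,1)$, one can sample within total variation distance $\delta$ of the volume distribution with $O(nk\log(2k/\delta))$ expected queries.
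\end{corollary}

\begin{proof}
A step of LU is a request of type (a) in Theorem~\ref{thm:sampling}, and a step of QR is a request of type (b). Each is followed by reading at most one row and one column.

For volume sampling, start from the $k$ linearly independent columns chosen by QR. Run the down-up walk: delete a uniformly random element, then add an element with probability proportional to the resulting determinant. This probability is proportional to the squared distance from the span of the $k-1$ remaining columns, so each step is a request of type (b). For a determinantal distribution on $k$-element sets, the walk comes within distance $\delta$ of stationarity in $O(k\log(2k/\delta))$ steps from any set in the support \cite[Thm.~1]{ALOVV21}.
\end{proof}

\subsection{Statistical Dimension}

\begin{corollary}[Statistical dimension]
Let $\bA$ be psd, let $\lambda>0$, and let $\epsilon\in(0,1)$. With probability at least $2/3$, one can estimate $s_\lambda=\tr(\bA^2(\bA^2+\lambda\bI)^{-1})$ to a factor $1\pm\epsilon$ using $\widetilde O(n(1+s_\lambda)/\epsilon^3)$ queries.
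\end{corollary}

\begin{proof}
We estimate $\tau_k^2$ by Theorem~\ref{thm:error}, using part (a) with $\bB=\mathbf 0$ when $k=0$, and setting $\tau_k=0$ for $k\ge n$. By taking medians, we make the $i$th estimate fail with probability at most $1/(10i^2)$. Assume that none fails.

Try $k=1,2,4,\dots$ until a $(1\pm\frac12)$-estimate of $\tau_k^2$ is at most $k\lambda$, and call the final value $K$. Then $s_\lambda\le K+\tau_K^2/\lambda\le3K$. At most $2s_\lambda$ eigenvalues exceed $\sqrt\lambda$, so any $k\ge4s_\lambda$ has $\tau_k^2\le2\lambda s_\lambda$ and passes the test. Thus $K\lesssim1+s_\lambda$. Now use the identity
\[
s_\lambda=\int_0^\infty\frac{2\lambda\,\psi(t)}{(t+\lambda)^3}\,dt,\qquad\psi(t)=\sum_i\min\{\lambda_i(\bA)^2,t\}=\min_{k\ge0}\,(kt+\tau_k^2).
\]
The range $t<\epsilon\lambda$ contributes at most $4\epsilon s_\lambda$, since $\psi(t)\le2\lambda s_\lambda$ there. For larger $t$, the minimum is attained at some $k\le2s_\lambda/\epsilon\le6K/\epsilon$. It therefore suffices to estimate $\tau_k^2$ to a factor $1\pm\epsilon$ at $k=0$ and at the ranks $\lfloor(1+\epsilon)^i\rfloor\le12K/\epsilon$. These estimates determine the integral to a factor $1\pm O(\epsilon)$, and together they cost $\widetilde O(nK/\epsilon^3)$ queries. Rescale $\epsilon$ to finish.
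\end{proof}

\appendix
\section{Omitted Proofs}\label{app}

\subsection{One-Sided Sparsification}

The following lemma is a regularized form of the randomized barrier argument of Dolbeault and Chkifa \cite{DC23}.

\begin{lemma}[One-sided sparsification]\label{lem:bss}
Let $\bx_1,\dots,\bx_b\in\R^h$ with $h\le b$, and let $\bSig=\sum_i\bx_i\bx_i^\top$. Let $\rho\ge0$ and $d>0$ satisfy $\tr(\bSig(\bSig+\rho\bI)^+)\le d$. Let $m\ge4d$ be an integer and put $\eta=\sqrt{d/m}$. With $O(mbh^2)$ operations one can draw weights $w_i\ge0$, at most $m$ of them nonzero, such that $\E w_i\le(1-\eta)^{-2}\le4$ and, always,
\[
\bSig\preceq\sum_iw_i\bx_i\bx_i^\top+2\eta\rho\bI .
\]
\end{lemma}

\begin{proof}
Work in the span of the $\bx_i$, which we may assume is nonzero. We maintain a matrix $\bN\succ\mathbf 0$ with $\phi(\bN):=\tr(\bSig\bN^{-1})\le\eta$, starting from $\bN=m\eta(\bSig+\rho\bI)$.

Given $\bN$, let $y_l\in(0,\eta]$ be the eigenvalues of $\bSig\bN^{-1}$. Then $\bM=\bN-\bSig\succ\mathbf 0$, and $\bSig\bM^{-1}$ has eigenvalues $z_l=y_l/(1-y_l)=y_l+y_lz_l$. Put
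\[
\Delta=\phi(\bM)-\phi(\bN)=\sum_ly_lz_l,\qquad c_i=\frac{\bx_i^\top\bM^{-1}\bSig\bM^{-1}\bx_i}{\Delta}-\bx_i^\top\bM^{-1}\bx_i .
\]
If $c_i>0$, the Sherman--Morrison formula gives $\phi(\bM+\bx_i\bx_i^\top/c_i)=\phi(\bN)$. By Cauchy--Schwarz, $\Delta^2\le\sum_ly_lz_l^2$. Therefore
\[
\sum_ic_i=\frac{\sum_lz_l^2}{\Delta}-\sum_lz_l=1+\frac{\sum_ly_lz_l^2}{\Delta}-\Delta-\phi(\bN)\ge1-\eta .
\]
Draw $i$ with probability proportional to $(c_i)_+$. Add $1/c_i$ to its weight, and replace $\bN$ by $\bM+\bx_i\bx_i^\top/c_i$. Each weight grows by at most $1/(1-\eta)$ in expectation.

After $m$ steps we still have $\bN\succ\mathbf 0$, so the accumulated weights $v_i$ satisfy
\[
\sum_iv_i\bx_i\bx_i^\top\succeq m(1-\eta)\bSig-m\eta\rho\bI .
\]
Take $w_i=v_i/(m(1-\eta))$ and use $\eta\le1/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:nys}}

Write $\bA=\bX^\top\bX$, where $\bX$ has columns $\bx_i$. Let $\bPi_*$ project away from the top $r$ eigenvectors of $\bX\bX^\top$, and put
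\[
\sigma=\tr(\bPi_*\bX\bX^\top)=\sum_{i>r}\lambda_i(\bA)\le\sqrt n\,\tau_r .
\]
We thin the vectors $\bx_i$ in levels. Let $m_l=\lceil8r\cdot1.21^l\rceil$, and let $l_*$ be the first $l\ge0$ with $n2^{-l}\le4m_l$. Level $l$ receives at most $n2^{-l}$ rescaled vectors. Denote the sum of their outer products by $\bSig^{(l)}$, so that $\bSig^{(0)}=\bX\bX^\top$.

For $l<l_*$, split the vectors into at most $n2^{-l}/(2m_l)$ blocks of size at most $4m_l$. For each block, query its Gram matrix, which determines its vectors up to an isometry. If $\bSig$ is the sum of the block's outer products, set $\rho=\frac1r\sum_{i>r}\lambda_i(\bSig)$. Then $\tr(\bSig(\bSig+\rho\bI)^+)\le2r$. Apply Lemma~\ref{lem:bss} with $d=2r$ and $m=m_l$, and rescale each vector by $\sqrt{w_i}$. At most $n2^{-l-1}$ vectors survive, and the parameter of the lemma is $\eta_l\le\frac12\cdot1.1^{-l}$. At level $l_*$, do the same with a single block and $m=8r$, so that $\eta_{l_*}=\frac12$. Let $\mathcal S$ index the final survivors.

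Level $l$ uses $O(n2^{-l}m_l)$ queries and $O(n2^{-l}m_l^3)$ operations. Since $1.21^3<2$, the totals are $O(nr)$ and $O(nr^3)$.

Let $\bar\rho$ be the sum of $2\eta_l\rho$ over all blocks at all levels. The algorithm knows this number. Chaining the guarantees of Lemma~\ref{lem:bss} gives
\[
\bX\bX^\top\preceq\bSig^{(l_*+1)}+\bar\rho\,\bI .
\]
The values of $\rho$ at level $l$ sum to at most $\tr(\bPi_*\bSig^{(l)})/r$. Since $\sum_l\eta_l\le6$,
\[
\E\tr(\bPi_*\bSig^{(l)})\le\sigma\prod_{l'<l}(1-\eta_{l'})^{-2}\lesssim\sigma,\qquad\text{and so}\qquad\E\bar\rho\lesssim\sigma/r .
\]

Return $\bL=\bA_{*,\mathcal S}(\bA_{\mathcal S,\mathcal S})^+\bA_{\mathcal S,*}$. Then $\bE=\bX^\top\bPi\bX$, where $\bPi$ projects away from the survivors. Hence $\mathbf 0\preceq\bE\preceq\bA$ and $\norm{\bE}=\norm{\bPi\bX\bX^\top\bPi}\le\bar\rho$. These two facts give $\tr\bE\le r\bar\rho+\sigma$. So $\Gamma=\max\{r\bar\rho,\tr\bE\}$ has the required deterministic properties, and $\E\Gamma\lesssim\sigma$.

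To control the second moment, make two independent runs and keep the one with the smaller $\Gamma$. Then $\E\min\{\Gamma_1,\Gamma_2\}^2\le\E\Gamma_1\cdot\E\Gamma_2\lesssim n\tau_r^2$. \qed

\subsection{Proof of Lemma~\ref{lem:reg}}

Apply Lemma~\ref{lem:bss} to the rows of $\bZ$, with $\rho=0$ and $m=4d$. This gives a diagonal matrix $\bW$ with $\nnz(\bW)\le4d$, $\E\bW\preceq4\bI$, and $\bG:=\bZ^\top\bW\bZ\succeq\bI$. Return $\widehat\bC=\bC\bW\bZ\bG^{-1}\bZ^\top$. With $\bT=\bC(\bI-\bZ\bZ^\top)$, we have
\[
\bC-\widehat\bC=\bT-\bT\bW\bZ\bG^{-1}\bZ^\top ,
\]
and the two terms are orthogonal. Since $\norm{\bW^{1/2}\bZ\bG^{-1}}^2=\norm{\bG^{-1}}\le1$, we conclude that
\[
\E\fro{\bC-\widehat\bC}^2\le\fro{\bT}^2+\E\fro{\bT\bW^{1/2}}^2\le5\fro{\bT}^2 .\tag*{\qedsymbol}
\]

\end{document}
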